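\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dmax}{\operatorname{diam}_{\max}}

\begin{document}

\title[Unipotent groups with arbitrary generators]{A nearly sharp diameter bound for unipotent groups of classical type with arbitrary generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a maximal unipotent subgroup of a classical Chevalley group of rank $n$ over a finite field of characteristic $p$. Over prime fields, Ellenberg and Tymoczko found the order of the diameter of $U$ with respect to the simple root elements. We bound the diameter with respect to an arbitrary generating set. For fixed $p$, every connected Cayley graph of $U$ has diameter at most $n^{o(1)}\log|U|$, so the worst-case diameter is $(\log |U|)^{1+o(1)}$. For $p\ge n^{3/2}$ we determine the worst-case diameter asymptotically. The same method shows that, for fixed $d$ and odd $q$, every connected Cayley graph of $SL_d(\F_q[t]/(t^k))$ has diameter at most $k^{1+o(1)}$. This is the Solovay--Kitaev theorem over $\F_q[[t]]$ with the optimal exponent.
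(Keywords: diameter, Cayley graph, unipotent group, Solovay--Kitaev theorem. AMS classification: 20G40, 20F65, 05C25)
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group generated by a set $S$. The \emph{length} $|g|$ of an element $g$ is the least number of factors from $S\cup S^{-1}$ needed to write it. The \emph{diameter} $\diam(G,S)$ is the largest such length. We write $\dmax(G)$ for the maximum of $\diam(G,S)$ over all generating sets. Counting words shows that
\begin{equation}\label{eq:count}
\diam(G,S)\ge \frac{\log|G|}{\log(2|S|+1)},
\end{equation}
and one would like to know, in natural families of groups, how close this comes to the truth. The question is much harder when $S$ is arbitrary than when it is chosen for its convenience. For simple groups, Babai's conjecture \cite{BS} asks only that $\dmax(G)$ be bounded by some fixed power of $\log|G|$.

Throughout the paper $q=p^f$, and $U$ is the unipotent radical of a Borel subgroup in a Chevalley group of type $A_n$, $B_n$, $C_n$ or $D_n$ over $\F_q$. We assume that $p$ is odd, except in type $A_n$. Thus $\log|U|$ has order $fn^2\log p$.

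When $q=p$ is odd, Ellenberg and Tymoczko \cite{ET} showed that the diameter of $U$ with respect to the simple root elements has order $np+n^2\log p$. The random walk on the same generators has been studied closely in type $A_n$; see \cite{PS,NS}. All of this work uses the form of the generators: each is an elementary operation on rows, and most pairs of them commute.

Less is known for other generators. Eberhard, Maini, Sabatini and Tracey \cite{EMST} give polylogarithmic bounds for all soluble groups of controlled exponent. For $U$, the best bound we know comes from the augmentation ideal $I$ of $\F_p[U]$. The words of length at most $\ell$ span $\F_p[U]/I^{\ell+1}$, so Jennings's formula \cite{J} for the nilpotency index of $I$ gives $\dmax(U)=O(fpn^3)$.

We show that in small characteristic the true exponent of $n$ is $2$, as it is for the simple root elements. Let $\varphi$ be the golden ratio and put $\kappa=\log_\varphi 2-1=0.4404\ldots$.

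\begin{thm}\label{main}
There is an absolute constant $C$ such that every generating set $S$ of $U$ satisfies
\[
\diam(U,S)\le \diam(U/[U,U],S)+fn\bigl(\sqrt p+n\min(p,n)^{\kappa}\bigr)e^{C\sqrt{\log (np)}}.
\]
\end{thm}

Since $U/[U,U]\cong\F_p^{fn}$, the first term on the right is at most $fn\lfloor p/2\rfloor$.

\begin{cor}\label{cor}
\begin{enumerate}
\item If $n\to\infty$ and $p=n^{o(1)}$, then $\dmax(U)\le n^{o(1)}\log|U|$ and $\dmax(U)=(\log|U|)^{1+o(1)}$.
\item If $p\to\infty$ and $p\ge n^{3/2}$, then $\dmax(U)=(\frac12+o(1))fnp$.
\end{enumerate}
\end{cor}

In both ranges, then, no generating set is substantially worse than the one in \cite{ET}. Two gaps remain. We have not removed the factor $n^{o(1)}$ in the first range. Between the two ranges our upper and lower bounds may differ by a power of $n$; over prime fields their ratio is at most $n^{\kappa+o(1)}$.

The method also applies to a second family whose worst-case diameter has often been studied.

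\begin{thm}\label{cong}
Let $\bG$ be a simply connected Chevalley group, such as $SL_d$, and let $q$ be odd. There is a constant $C=C(\bG,q)$ such that, for all $k\ge1$,
\[
C^{-1}k\le \dmax\bigl(\bG(\F_q[t]/(t^k))\bigr)\le Ck\,e^{C\sqrt{\log k}}.
\]
\end{thm}

In particular, if $S$ generates a dense subgroup of $\bG(\F_q[[t]])$, then every element is within $\varepsilon$ of a word of length $(\log 1/\varepsilon)^{1+o(1)}$, uniformly in $S$. Statements of this kind go back to Solovay and Kitaev; see \cite{DN}. Bounds polynomial in $k$ for groups over local rings are due to Gamburd and Shahshahani \cite{GS}, Dinai \cite{D} and Bradford \cite{B1,B2}, with exponents larger than $1$. For semisimple real Lie groups, Kuperberg \cite{K} has reached every exponent above $1+\kappa$. To our knowledge, the exponent $1$ has not previously been attained for arbitrary generators.

The proofs have two ingredients. The first is that a single commutator with a suitable \emph{regular} element of height $j$ moves a whole range of heights up by $j$, at a cost independent of the rank. The second is that in characteristic $p$ the $p$th power of a regular element is regular of $p$ times the height. Regular elements of large height can therefore be made at essentially linear cost.

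Several of the ideas are borrowed. Our recursion follows the strategy of Kuperberg \cite{K}, in which the exponent is governed by the cost of making individual elements close to the identity. Powers were brought into the Solovay--Kitaev procedure by Bradford \cite{B2}. To bridge the gaps between powers of $p$ we use the words of Elkasapy \cite{E}, which are the source of $\kappa$ both here and in \cite{K}.

The rest of this section sets up the notation and proves the basic commutator estimate. Section \ref{upper} proves Theorem \ref{main}, Section \ref{congsec} proves the upper bound in Theorem \ref{cong}, and Section \ref{lower} supplies the lower bounds. The Appendix contains the matrix computations. Unless otherwise stated, $C$ denotes an absolute constant that may change from line to line.

\subsection{Properties of filtered groups}

A \emph{filtration} of a finite group $G$ is a chain of normal subgroups $G=G_0\supset G_1\supset G_2\supset\cdots$, eventually trivial, with $[G_i,G_j]\subset G_{i+j}$ for $i,j\ge1$. Here $[x,y]=xyx^{-1}y^{-1}$. For $i\ge 1$ the quotient $\g_i=G_i/G_{i+1}$ is abelian and is centralized by $G_1$. We write it additively. The commutator induces a biadditive bracket $\g_i\times\g_j\to\g_{i+j}$. When an element is regarded as a member of $G_i$, its \emph{leading term} is its image in $\g_i$, which may be zero.

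Fix a generating set $S$. For $0\le a\le b$, let $\ell(a,b)$ be the least integer such that every coset of $G_b$ in $G_a$ contains an element of length at most $\ell(a,b)$. Put
\[
T(j)=\ell(j,j+1).
\]
Thus any prescribed leading term in $\g_j$ is realized by an element of $G_j$ of length at most $T(j)$. Also $\ell(0,b)=\diam(G/G_b,S)$. We shall use without comment the evident inequalities
\[
\max\{\ell(a,b),\ell(b,c)\}\le\ell(a,c)\le\ell(a,b)+\ell(b,c)\qquad(a\le b\le c).
\]

\subsection{Commutators with regular tuples}

\begin{definition}
Let $j\ge1$. A tuple $(\delta_1,\dots,\delta_r)$ of elements of $G_j$, with leading terms $\bar\delta_1,\dots,\bar\delta_r$, is \emph{regular of degree $j$} if
\[
[\bar\delta_1,\g_i]+\dots+[\bar\delta_r,\g_i]=\g_{i+j}\qquad\text{for all } i\ge1.
\]
When $r=1$ we speak of a \emph{regular element}.
\end{definition}

\begin{lemma}\label{shift}
Suppose that there is a regular $r$-tuple of degree $j$ whose entries have length at most $c$. Then for $1\le a\le b$,
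\[
\ell(a+j,b+j)\le 2r\bigl(\ell(a,b)+c\bigr).
\]
\end{lemma}

\begin{proof}
For $x_1,\dots,x_r\in G_a$ put $\Pi(x)=[\delta_1,x_1]\cdots[\delta_r,x_r]$. We have the identity
\[
[\delta,xy]=[\delta,x]\cdot x[\delta,y]x^{-1}.
\]
Let $y_1,\dots,y_r\in G_i$, where $i\ge a$. Since $G_1$ centralizes $\g_{i+j}$, the identity gives
\begin{equation}\label{eq:hensel}
\Pi(x_1y_1,\dots,x_ry_r)\equiv\Pi(x)\prod_{\nu=1}^r[\delta_\nu,y_\nu]\pmod{G_{i+j+1}}.
\end{equation}
The last product lies in $G_{i+j}$, and by regularity its leading term can be chosen at will.

Now let $z\in G_{a+j}$. Start from $x_1=\dots=x_r=1$ and apply \eqref{eq:hensel} for $i=a,\dots,b-1$ in turn. This produces $x\in G_a^r$ with $\Pi(x)\equiv z$ modulo $G_{b+j}$. By \eqref{eq:hensel} with $i=b$, the class of $\Pi(x)$ modulo $G_{b+j}$ depends only on the classes of the $x_\nu$ modulo $G_b$. We may therefore take each $x_\nu$ to have length at most $\ell(a,b)$.
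\end{proof}

The point of the lemma is that $b-a$ is unrestricted: one product of $r$ commutators deals with all $b-a$ layers.

\subsection{Regular elements of $U$}

We filter $U$ by height: $U_0=U_1=U$, and $U_j$ is generated by the root subgroups of height at least $j$. The following proposition, proved in the Appendix, contains everything we need to know about $U$.

\begin{proposition}\label{facts}
The $\g_j=U_j/U_{j+1}$ are $\F_q$-vector spaces, the bracket is $\F_q$-bilinear, $\dim\g_1=n$, and $U_{2n+1}=1$. There are elements $E_j\in\g_j$, defined for all odd $j$, and for all $j$ in type $A_n$, with the following properties.
\begin{enumerate}
\item $[E_j,\g_i]=\g_{i+j}$ for all $i\ge1$.
\item If $g\in U_j$ has leading term $E_j$, then $g^p\in U_{pj}$ has leading term $E_{pj}$.
\item If $p$ is odd, there are elements $L_i\in\g_i$, defined for even $i\ge 2$, such that
\[
[L_i,L_{i'}]=(i-i')L_{i+i'},\qquad [L_i,E_j]=-jE_{i+j}\quad(j\text{ odd}).
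\]
\end{enumerate}
\end{proposition}

By (1), an element whose leading term is a nonzero multiple of $E_j$ is regular of degree $j$. The case $j=1$ shows that $\g_{i+1}=[\g_1,\g_i]$ and that $\dim_{\F_p}\g_i\le fn$ for all $i$. It follows that $U_2=[U,U]$.

\section{Proof of Theorem \ref{main}}\label{upper}

Fix a generating set $S$ of $U$, and let $a$ be the least odd integer with $a\ge3$ and $a^2\ge\log_2p$. We treat heights of order $a$ directly. We then build a sparse supply of short elements of large height, and finally use these to fill in all the remaining heights.

\subsection{The contribution of small heights}

\begin{lemma}\label{small}
For every $i\ge2$ we have $T(i)\le fn\cdot i\,2^{i+1}\lceil p^{1/i}\rceil$.
\end{lemma}

\begin{proof}
The leading terms $\bar s$ of the elements $s\in S$ span $\g_1$ over $\F_p$. Hence $\g_i$ has an $\F_p$-basis consisting of at most $fn$ brackets $[\bar s_1,[\bar s_2,\dots,[\bar s_{i-1},\bar s_i]\dots]]$.

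Put $P=\lceil p^{1/i}\rceil$. Expansion in base $P$ writes each integer in $[0,p)$ as a sum of $i$ terms, each of which is a product $m_1\cdots m_i$ of integers in $[0,P]$. The commutator
\[
[s_1^{m_1},[s_2^{m_2},\dots,[s_{i-1}^{m_{i-1}},s_i^{m_i}]\dots]]
\]
has length at most $2^{i+1}P$. Its leading term is $m_1\cdots m_i$ times the corresponding bracket. A product of at most $fn\cdot i$ such commutators therefore has any prescribed leading term.
\end{proof}

We have $a\le\sqrt{\log_2p}+3$ and $p^{1/a}\le 2^{\sqrt{\log_2 p}}$. So the lemma gives
\begin{equation}\label{eq:low}
\ell(2,a)\le fn\sqrt p\;e^{C\sqrt{\log p}},
\end{equation}
and also
\begin{equation}\label{eq:B}
T(i)\le B:=fn\,e^{C\sqrt{\log p}}\qquad\text{for } a\le i<25a.
\end{equation}

\subsection{Short elements of large height}

We first recall Elkasapy's observation \cite{E} that iterated commutators of Fibonacci type are shorter than they appear.

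\begin{lemma}\label{elk}
Let $w_1,w_2$ have length at most $c$, and define $w_{h+2}=[w_{h+1},w_h^{-1}]$ for $h\ge1$. Then $|w_h|\le2^hc$.
\end{lemma}

\begin{proof}
Put $z_h=w_h^{-1}w_{h+1}$. Then
\[
w_{h+1}=w_hz_h,\qquad z_{h+1}=w_h^{-1}w_{h+1}^{-1}w_h=w_h^{-1}z_h^{-1}.
\]
So $\max(|w_h|,|z_h|)$ at most doubles at each step, and it is at most $2c$ when $h=1$.
\end{proof}

\begin{proposition}\label{steps}
For every integer $m\ge24a$ there is an odd integer $s$ with $m/48\le s\le m/2$ and
\[
T(s)\le 2Bm\min(p,m)^\kappa.
\]
\end{proposition}

\begin{proof}
Let $Q$ be the largest power of $p$, possibly $1$, with $24aQ\le m$. Put $y=m/(24aQ)$, so that $1\le y<\min(p,m)$.

Choose $g\in U_a$ with leading term $E_a$ and $|g|\le B$. By Proposition \ref{facts}, $g^Q$ is regular of degree $aQ$, and its length is at most $QB$. Applying Lemma \ref{shift} once, and then again, we obtain
\begin{equation}\label{eq:frob}
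T(aQ+i)\le4QB,\qquad T(2aQ+i)\le10QB\qquad(a\le i<25a).
\end{equation}

If $p=2$, let $s$ be whichever of $aQ+a$ and $aQ+a+1$ is odd. Then $m/48<aQ\le s\le3aQ\le m/2$ and $T(s)\le4QB\le Bm$, as required.

Suppose now that $p$ is odd. At least one of $aQ+a$ and $aQ+a+2$ is prime to $p$; call it $\sigma$. It is even, and $aQ\le\sigma\le3aQ$. By \eqref{eq:frob} there are elements $w_1\in U_\sigma$ and $w_2\in U_{2\sigma}$ of length at most $10QB$ with leading terms $L_\sigma$ and $L_{2\sigma}$. Define $w_h$ as in Lemma \ref{elk}.

Let $F_0=F_1=1$ and $F_{h+1}=F_h+F_{h-1}$. By Proposition \ref{facts}(3) and induction, $w_h$ lies in $U_{F_h\sigma}$ and has leading term $c_hL_{F_h\sigma}$, where $c_h\in\F_p$ is given by
\[
c_1=c_2=1,\qquad c_{h+1}=-c_hc_{h-1}F_{h-2}\,\sigma\quad(h\ge2).
\]
Fix the largest $h\ge1$ with $F_h\le y$. Then $F_h>y/2$. Since $y<p$, none of $F_0,\dots,F_h$ is divisible by $p$, so $c_h\ne0$. From $\varphi^{h-1}\le F_h\le y$ we get $2^{h-1}\le y^{1+\kappa}$, and Lemma \ref{elk} gives
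\[
|w_h|\le20\,y^{1+\kappa}QB.
\]

Choose $u\in\{a,a+2\}$ prime to $p$, and $x\in U_u$ with leading term $E_u$ and $|x|\le B$. Put $j=F_h\sigma+u$, which is odd. The commutator $[w_h,x]$ has leading term $-c_huE_j$, so it is regular of degree $j$. Its length is at most $42\,y^{1+\kappa}QB$.

Finally put $s=j+a+1$, which is also odd. Lemma \ref{shift} gives
\[
T(s)\le2\bigl(T(a+1)+42\,y^{1+\kappa}QB\bigr)\le86\,y^{1+\kappa}QB=\frac{86}{24a}\,Bm\,y^\kappa\le2Bm\,y^\kappa .
\]
Moreover $s>F_h\sigma>yaQ/2=m/48$, and $s\le3aQy+2a+3\le m/8+3a\le m/2$.
\end{proof}

\subsection{The contribution of large heights}

In this subsection $G$ is any filtered group with a generating set $S$, subject to one hypothesis.
\begin{quote}
(R) For every odd $j$ there is a regular $r$-tuple of degree $j$.
\end{quote}
Regularity depends only on leading terms, so the tuple can be chosen with entries of length at most $T(j)$. Lemma \ref{shift} then reads
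\begin{equation}\label{eq:odd}
\ell(a+j,b+j)\le2r\bigl(\ell(a,b)+T(j)\bigr)\qquad(j\text{ odd},\ 1\le a\le b).
\end{equation}
Put $\beta=\log_2(4r)$.

\begin{lemma}\label{mult}
If $s$ is odd and $i\ge1$, then $T(is)\le(4r)^3\,i^\beta\,T(s)$.
\end{lemma}

\begin{proof}
Every $i\ge2$ can be written as $i_1+i_2$ with $i_1$ odd and $1\le i_1,i_2\le i/2+1$. For such a decomposition \eqref{eq:odd} gives
\[
T(is)\le2r\bigl(T(i_1s)+T(i_2s)\bigr).
\]
Let $M_h$ be the maximum of $T(is)$ over $1\le i\le2^h+2$. Then $M_0\le(4r)^2T(s)$ and $M_{h+1}\le4rM_h$. Take $h=\lceil\log_2i\rceil$.
\end{proof}

This bound is far from linear, but we shall apply it only when $i$ is small compared with the total number of layers.

\begin{proposition}\label{recursion}
Assume \textup{(R)}. Let $a,m_0\ge1$ and $k\ge2$ be integers, and let $A>0$ and $K\ge2$. Suppose that
\begin{enumerate}
\item $T(i)\le A$ for $a\le i<a+m_0$;
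\item for every integer $m$ with $m_0\le m\le k$, there is an odd $s$ with $m/K\le s\le m/2$ and $T(s)\le Am$.
\end{enumerate}
Then
\[
\ell(a,a+k)\le Ak\,e^{C\sqrt{\log k}},
\]
where $C$ depends only on $r$ and $K$.
\end{proposition}

\begin{proof}
Write $\ell_m=\ell(a,a+m)$. By (1), $\ell_m\le Am$ for $m\le m_0$, so we may assume that $k>m_0$.

Let $R\ge2$ be an integer, let $m_0\le m\le k$, and take $s$ as in (2). Put $d=2s\lfloor m/(2s)\rfloor$, so that $m/2<d\le m$. The numbers
\[
j_\nu=s+\nu d\qquad(0\le\nu<2R)
\]
are odd multiples of $s$, and $j_\nu/s\le2RK$. By Lemma \ref{mult},
\[
T(j_\nu)\le(4r)^3(2RK)^\beta Am .
\]
The intervals $[a+j_\nu,\,a+j_\nu+d)$ are consecutive. Together with $[a,a+s)$ they cover $[a,a+Rm)$. Applying \eqref{eq:odd} to each of them, we find
\[
\ell_{Rm}\le\ell_s+\sum_{\nu=0}^{2R-1}2r\bigl(\ell_d+T(j_\nu)\bigr)\le5rR\,\ell_m+C_1R^{\beta+1}Am,
\]
where $C_1$ depends only on $r$ and $K$. In terms of $\lambda(m)=\ell_m/(Am)$, this says
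\begin{equation}\label{eq:rec}
\lambda(Rm)\le5r\,\lambda(m)+C_1R^\beta .
\end{equation}
The factor $5r$ does not depend on $R$, and so it pays to take $R$ large.

Let $u=\lceil\sqrt{\log_2k}\,\rceil$ and $R=2^u$. Let $h$ be least with $R^hm_0\ge k$. Then $1\le h\le u$ and $R^{h-1}m_0<k$. Starting from $\lambda(m_0)\le1$, we may apply \eqref{eq:rec} $h$ times to get
\[
\lambda(R^hm_0)\le(5r)^h(1+C_1R^\beta).
\]
Since $R^hm_0<Rk$, we conclude that
\[
\ell_k\le\ell_{R^hm_0}\le Ak\cdot2^u(5r)^u(1+C_12^{\beta u}),
\]
which is a bound of the required form.
\end{proof}

\subsection{The diameter of $U$}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{facts}, $U$ satisfies (R) with $r=1$. Take
\[
k=2n+1,\qquad m_0=24a,\qquad K=48,\qquad A=2B\min(p,k)^\kappa .
\]
The two hypotheses of Proposition \ref{recursion} hold by \eqref{eq:B} and Proposition \ref{steps}. Therefore
\begin{equation}\label{eq:high}
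\ell(a,a+k)\le fn^2\min(p,n)^\kappa e^{C\sqrt{\log(np)}}.
\end{equation}
Since $U_{a+k}=1$, we have
\[
\diam(U,S)\le\ell(1,2)+\ell(2,a)+\ell(a,a+k).
\]
The first term is $\diam(U/[U,U],S)$. The other two are bounded in \eqref{eq:low} and \eqref{eq:high}.
\end{proof}

\begin{rem}
The proof is constructive. Apart from multiplying matrices, it only solves linear systems over $\F_p$, in Lemmas \ref{shift} and \ref{small}. Given $S$ and $g\in U$, one obtains a word for $g$ in time polynomial in $n$, $f$, $p$ and $|S|$. Its length obeys the bound of Theorem \ref{main} with $fn\lfloor p/2\rfloor$ as the first term.
\end{rem}

\begin{rem}
The factor $\min(p,n)^\kappa$ enters only in Proposition \ref{steps}, where commutators carry us from one power of $p$ towards the next. Reducing it by this method would seem to require shorter words deep in the lower central series of a free group than those of \cite{E}.
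\end{rem}

\section{Congruence quotients}\label{congsec}

We now prove the upper bound in Theorem \ref{cong}. In this section constants may depend on $\bG$ and $q$, and we may assume that $k\ge2$.

Let $G=\bG(\F_q[t]/(t^k))$, and let $G_j$ be the kernel of reduction modulo $t^j$, so that $G_j=1$ for $j\ge k$. Fix a closed embedding $\bG\subset GL_N$ over $\F_p$, and let $\fs$ be the Lie algebra of $\bG$ over $\F_q$. Since $\bG$ is smooth, the map $1+t^jX+\cdots\mapsto X$ identifies $\g_j$ with $\fs$ for $1\le j<k$. The bracket becomes the Lie bracket of $\fs$.

\begin{lemma}\label{toral}
There are $X_1,\dots,X_r\in\fs$ such that $X_\nu^p=X_\nu$ for each $\nu$, and $[X_1,\fs]+\dots+[X_r,\fs]=\fs$.
\end{lemma}

\begin{proof}
Let $e_\alpha$ be the root vectors of a Chevalley basis, and let $h_\alpha$ be the coroots. Since $\bG$ is simply connected, these span $\fs$. We have $[e_\alpha,e_{-\alpha}]=\pm h_\alpha$ and $[h_\alpha,e_\alpha]=2e_\alpha$. As $p$ is odd, it follows that $[\fs,\fs]=\fs$.

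Each $h_\alpha$ is diagonalizable with eigenvalues in $\F_p$, so $h_\alpha^p=h_\alpha$. The same holds for $h_\alpha-2e_\alpha$, which is conjugate to $h_\alpha$ by a root element. Let $X_1,\dots,X_r$ be the list of all the $h_\alpha$ and $h_\alpha-2e_\alpha$. These span $\fs$ over $\F_q$, so $\sum_\nu[X_\nu,\fs]=[\fs,\fs]=\fs$.
\end{proof}

For $j<k$, a tuple in $G_j$ with leading terms $X_1,\dots,X_r$ is regular of degree $j$. For $j\ge k$ regularity is automatic. So (R) holds.

Let $S$ be any generating set, and put $B=|\bG(\F_q[t]/(t^7))|$. Then $\ell(0,7)\le B$, and in particular $T(i)\le B$ for $0\le i<7$. Choose $\delta_1,\dots,\delta_r\in G_1$ of length at most $B$ with leading terms $X_1,\dots,X_r$. If $Q$ is a power of $p$, then
\[
\delta_\nu^Q=1+(\delta_\nu-1)^Q\equiv1+t^QX_\nu\pmod{t^{Q+1}}.
\]
Hence $(\delta_1^Q,\dots,\delta_r^Q)$ is regular of degree $Q$, and Lemma \ref{shift} gives
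\[
T(Q+2)\le2r(B+QB)\le4rQB .
\]

Given $m\ge6$, let $Q$ be the largest power of $p$ with $6Q\le m$. Then $s=Q+2$ is odd, $m/(6p)\le s\le m/2$, and $T(s)\le rBm$. So Proposition \ref{recursion} applies with $a=1$, $m_0=6$, $K=6p$ and $A=rB$. It yields
\[
\diam(G,S)\le\ell(0,1)+\ell(1,1+k)\le B+rBk\,e^{C\sqrt{\log k}},
\]
as claimed.

\begin{rem}
The argument does not give the same bound over $\Z/p^k\Z$. There a $p$th power raises the congruence level by $1$, instead of multiplying it by $p$.
\end{rem}

\section{A lower bound for the diameter}\label{lower}

In both of our families $\g_{i+1}=[\g_1,\g_i]$ for all $i\ge1$. So a subgroup that maps onto $G/G_2$ realizes every leading term in every $\g_i$, and is therefore the whole group.

For $G=\bG(\F_q[t]/(t^k))$, this gives a generating set of size at most $|\bG(\F_q[t]/(t^2))|$, which does not depend on $k$. Since $\log|G|$ has order $k$, the lower bound in Theorem \ref{cong} follows from \eqref{eq:count}.

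For $U$, it shows that any lift $S$ of an $\F_p$-basis of $U/U_2$ is a generating set. Such a set has $fn$ elements, and $\diam(U/U_2,S)=fn\lfloor p/2\rfloor$. Together with \eqref{eq:count}, this gives
\begin{equation}\label{eq:lower}
\dmax(U)\ge\max\Bigl\{fn\lfloor p/2\rfloor,\ \frac{\log|U|}{\log(2fn+1)}\Bigr\}.
\end{equation}
When $q=p$ is odd, the main theorem of \cite{ET} improves this to $\dmax(U)\ge c(np+n^2\log p)$ with an absolute constant $c>0$.

\begin{proof}[Proof of Corollary \ref{cor}]
If $p=n^{o(1)}$, Theorem \ref{main} gives
\[
\dmax(U)\le fn^{2+o(1)}=n^{o(1)}\log|U|,
\]
while \eqref{eq:lower} gives $\dmax(U)\ge(\log|U|)^{1-o(1)}$. This proves (1).

If $p\ge n^{3/2}$, the second term in Theorem \ref{main} is at most
\[
fn\bigl(p^{1/2}+p^{2(1+\kappa)/3}\bigr)p^{o(1)}.
\]
Since $\kappa<1/2$, this is $o(fnp)$. The first term is at most $fn\lfloor p/2\rfloor$, and (2) follows from \eqref{eq:lower}.
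\end{proof}

\section{Appendix}

Here we describe $U$ by matrices and prove Proposition \ref{facts}. The group $U$ does not depend on the isogeny type, so we may work in the natural representation.

Let $M=n+1$, $2n+1$, $2n$ or $2n-1$ in types $A_n$, $B_n$, $C_n$ or $D_n$ respectively. Let $V'$ have basis $v_1,\dots,v_M$ over $\F_q$, and give $v_i$ weight $i$. In type $D_n$ put $V=V'\oplus\F_qv_*$, where $v_*$ has weight $n$. In the other types put $V=V'$. Let $\fa_j$ be the space of endomorphisms of $V$ that lower weights by exactly $j$, and let $\fa_{\ge j}=\bigoplus_{i\ge j}\fa_i$.

Outside type $A_n$, define a bilinear form by
\[
\langle v_i,v_{i'}\rangle=\begin{cases}(-1)^i&\text{if }i+i'=M+1,\\0&\text{otherwise.}\end{cases}
\]
In type $D_n$ we also make $v_*$ orthogonal to $V'$ and set $\langle v_*,v_*\rangle=-\langle v_n,v_n\rangle$. The form is alternating in type $C_n$, and is symmetric and split in types $B_n$ and $D_n$. It pairs weight $i$ with weight $M+1-i$, so the adjoint map $X\mapsto X^*$ preserves each $\fa_j$. Call $X$ \emph{skew} if $X^*=-X$.

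In type $A_n$ we have $U=1+\fa_{\ge1}$. In the other types $U$ is the group of isometries in $1+\fa_{\ge1}$. In all types $U_j=U\cap(1+\fa_{\ge j})$, so $U_M=1$ and hence $U_{2n+1}=1$.

Taking the component of degree $j$ embeds $\g_j$ in $\fa_j$, and turns the bracket into $XY-YX$. In type $A_n$ the image is all of $\fa_j$. In the other types the equation $g^*g=1$ shows that the image consists of skew elements. Every skew $X\in\fa_j$ occurs, as the leading term of $(1+X/2)(1-X/2)^{-1}$. The space $\g_1$ is the sum of the $n$ simple root spaces.

Define $e\in\fa_1$ by $ev_i=v_{i-1}$ and $ev_*=0$, where $v_i=0$ for $i\le0$. One checks directly that $e$ is skew, and so $e^j$ is skew for odd $j$. We take $E_j=e^j$.

\begin{proof}[Proof of Proposition \ref{facts}(1)]
We first show that $[e^j,\fa_i]=\fa_{i+j}$ for all $i,j\ge1$. Let $X_{b,c}$ be the matrix unit taking $v_c$ to $v_b$, with $X_{b,c}=0$ for $b\le0$. Whenever $b\ge1$ and $b+i+j\le M$,
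\[
[e^j,X_{b,\,b+i}]=X_{b-j,\,b+i}-X_{b,\,b+i+j}.
\]
Induction on $b$ shows that every $X_{b,\,b+i+j}$ lies in $[e^j,\fa_i]$.

In type $D_n$ there are at most two further matrix units in $\fa_{i+j}$, namely $v_*\mapsto v_{n-i-j}$ and $v_{n+i+j}\mapsto v_*$. Up to sign, these are the brackets of $e^j$ with $v_*\mapsto v_{n-i}$ and with $v_{n+i}\mapsto v_*$. This proves the claim, and settles type $A_n$.

In the other types, let $j$ be odd and let $Y\in\fa_{i+j}$ be skew. Write $Y=[e^j,X]$ with $X\in\fa_i$. The map $X\mapsto-X^*$ preserves brackets and fixes both $e^j$ and $Y$. Hence $Y=[e^j,(X-X^*)/2]$, and $(X-X^*)/2$ is skew.
\end{proof}

\begin{proof}[Proof of Proposition \ref{facts}(2)]
Write $g=1+X$ with $X\in e^j+\fa_{\ge j+1}$. In characteristic $p$ we have $g^p=1+X^p$, and $X^p\in e^{pj}+\fa_{\ge pj+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{facts}(3)]
Define $H\in\fa_0$ by $Hv_i=(i-\frac{M+1}2)v_i$ and $Hv_*=0$. Then $H$ is skew and $e^iH=(H+i)e^i$. Put
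\[
L_i=\tfrac12(He^i+e^iH)=(H+\tfrac i2)e^i\in\fa_i .
\]
The first expression shows that $L_i$ is skew when $i$ is even. The second gives
\begin{align*}
[L_i,L_{i'}]&=\Bigl((H+\tfrac i2)(H+i+\tfrac{i'}2)-(H+\tfrac{i'}2)(H+i'+\tfrac i2)\Bigr)e^{i+i'}=(i-i')L_{i+i'},\\
[L_i,e^j]&=\Bigl((H+\tfrac i2)-(H+j+\tfrac i2)\Bigr)e^{i+j}=-j\,e^{i+j}.\qedhere
\end{align*}
\end{proof}

\end{document}
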